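\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{repmain}{Theorem \ref*{thm:main}}
\newtheorem*{reprok}{Theorem \ref*{thm:rok}}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\csup}{\mathcal{C}_{\mathrm{sup}}}
\newcommand{\betti}{\beta^1_{(2)}}
\newcommand{\htop}{h^{\Sigma}_{\mathrm{top}}}
\newcommand{\hmeas}{h^{\Sigma}_{\mathrm{meas}}}
\newcommand{\hrok}{h^{\mathrm{Rok}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

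\title[Cocycles, cost and sofic entropy]{Cocycles, cost and the sofic entropy of the Ornstein--Weiss factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Gaboriau and Seward studied the quotient $K^G/K$ of a Bernoulli shift by the constant functions, for an infinite sofic group $G$. They showed that its topological and Haar entropies agree and are bounded above in terms of cost and, if $G$ is finitely generated, below in terms of the first $\ell^2$-Betti number. We give a short proof of this theorem from the definitions. The finite models of $K^G/K$ are the approximate solutions of the cocycle equation, and each of the three assertions follows from an elementary property of that equation. We also give a self-contained proof of the companion bound on Rokhlin entropy.
\end{abstract}
\maketitle

\section{Introduction}

For decades, entropy theory was confined to actions of amenable groups. One reason was an example of Ornstein and Weiss \cite{OW87}: over the free group of rank two, dividing the Bernoulli $2$-shift by its two constant points produces the Bernoulli $4$-shift. Bowen \cite{B10} and Kerr--Li \cite{KL11} later defined measured and topological entropy for actions of sofic groups, and the example then became the basic instance of a factor map that raises entropy.

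The quotient $K^G/K$ by the constants makes sense for any countable group $G$ and finite abelian group $K$. Gaboriau and Seward \cite{GS19} found that its entropy is controlled by the first $\ell^2$-Betti number $\betti(G)$ and by the supremum $\csup(G)$ of the costs of the free probability measure preserving actions of $G$. Our purpose is to give a simpler proof of their main theorem. They state it for finite fields; finite abelian groups need no extra work.

\begin{repmain}[Gaboriau--Seward]
Let $\Sigma$ be a sofic approximation to a countably infinite group $G$, and let $K$ be a non-trivial finite abelian group. Then
\[
\hmeas(G\acts K^G/K,\mathrm{Haar})=\htop(G\acts K^G/K)\le \csup(G)\cdot\log|K|.
\]
If $G$ is finitely generated, the two entropies are at least $(1+\betti(G))\cdot\log|K|$.
\end{repmain}

In \cite{GS19} the three assertions rest on different tools. The equality uses the variational principle, an entropy formula for algebraic subshifts with profinite alphabet, and a gluing of homoclinic points. The upper bound passes through Rokhlin entropy, and invokes the small free factors of Seward--Tucker-Drob \cite{ST16} and Seward's subadditivity theorem \cite{S19}. The lower bound combines an entropy formula for kernels, the continuity of entropy under decreasing intersections, and the sofic L\"uck approximation theorem \cite{T08}.

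We use none of these results. In suitable coordinates, a model of $K^G/K$ on a finite set $D_n$ is an array of elements $\phi_v(g)\in K$, with $v\in D_n$ and $g\in G$, which satisfies
\[
\phi_{hv}(g)=\phi_v(gh)-\phi_v(h)
\]
for most $v$ and for $g,h$ in a large finite set. The proof consists of three observations.
\begin{enumerate}
\item Coboundaries solve this equation, and adding a random one to any model makes it equidistributed. This gives the equality (\S\ref{sec:equal}).
\item The equation has integer coefficients, so a trace inequality for integer matrices provides many exact solutions. This gives the lower bound (\S\ref{sec:lower}).
\item The equation telescopes along paths, so a model is nearly determined by its values on the edges of a graphing. This gives the upper bound (\S\ref{sec:upper}).
\end{enumerate}

Each observation has a history. Translating models by random models is the method of Hayes \cite{H19}, who extended an idea of Berg \cite{Be69} and recovered the equality above within the theory of local and doubly empirical convergence. For $K^G/K$ we reduce it to the variance estimate that Bowen used for Bernoulli shifts \cite{B10}. The closest antecedent of the two bounds is Elek's comparison of rational cycle ranks, mod $p$ cycle ranks and combinatorial cost for sequences of finite graphs \cite{E07}. For finitely generated groups, the combinatorial cost of a sofic approximation was related to the cost of free actions by Ab\'ert--T\'oth \cite{AT20}, using local-global limits, and by Carderi--Gaboriau--de la Salle \cite{CGS21}, using ultraproducts. We instead truncate a graphing, in the spirit of \cite{AW13}, and copy it to $D_n$ along a single model. This needs neither a limit object nor finite generation. Finally, the trace inequality is L\"uck's integrality argument \cite{L94}, written with the logarithmic series as in Lyons's work on spanning trees \cite{Ly05}. Our contribution is to show that these ideas apply directly to the models that define entropy, so that the intermediate theory can be dropped.

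The route taken in \cite{GS19} also bounds the Rokhlin entropy, for groups that need not be sofic. We recover this in \S\ref{sec:rok} by writing down a finite generating partition. That section plays no part in the proof of Theorem \ref{thm:main}.

\begin{reprok}[Gaboriau--Seward]
For every countably infinite group $G$ and non-trivial finite abelian group $K$,
\[
\hrok(G\acts K^G/K,\mathrm{Haar})\le\csup(G)\cdot\log|K|.
\]
\end{reprok}

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite group and $K$ is an abelian group of finite order $q\ge2$. We put $\eta(t)=-t\log t-(1-t)\log(1-t)$.

\medskip
\noindent\emph{Coordinates on $K^G/K$.}
The group $G$ acts on $K^G$ by $(h\cdot u)(g)=u(h^{-1}g)$. Sending $u$ to the function $g\mapsto u(g^{-1})-u(1)$ identifies $K^G/K$ with
\[
X=\{x:G\to K \mid x(1)=0\},\qquad (h\cdot x)(g)=x(gh)-x(h).
\]
Under the Haar measure $\lambda$, the coordinates $x(g)$, $g\ne1$, are independent and uniform.

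The action is essentially free. Indeed, if $h\neq1$ fixes $x$, then $x(gh)-x(g)=x(h)$ for all $g$. There are infinitely many disjoint pairs $\{g,gh\}$ avoiding $\{1,h\}$, and given $x(h)$ the corresponding equations hold independently with probability $1/q$ each.

\medskip
\noindent\emph{Cost.}
Let $G\acts(Y,\nu)$ be an essentially free probability measure preserving action. A \emph{graphing} is a family $(A_g)_{g\in G}$ of Borel subsets of $Y$ such that, for almost every $y$, the graph on $G$ with
\begin{equation}\label{eq:graph}
\text{an edge between $h$ and $gh$ whenever } h\cdot y\in A_g
\end{equation}
is connected. The \emph{cost} $\cost(G\acts Y)$ is the infimum of $\sum_g\nu(A_g)$ over all graphings. This is the usual definition \cite{G00}, with each partial isomorphism cut into pieces on which it agrees with one element of $G$. The supremum over all such actions is $\csup(G)$.

\medskip
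\noindent\emph{The first $\ell^2$-Betti number.}
Let $W$ be a finite set. A bounded operator $P$ on $\ell^2(G\times W)$ that commutes with right translation by $G$ has trace $\tr_G P=\sum_{w\in W}\langle Pe_{1,w},e_{1,w}\rangle$. The dimension $\dim_G$ of a closed invariant subspace is the trace of the orthogonal projection onto it. If $W$ generates $G$, let $Z_W$ be the space of those $\xi\in\ell^2(G\times W)$ that have the form
\[
\xi(k,w)=u(wk)-u(k)\quad\text{for some function } u:G\to\C.
\]
This is the space of square-summable $1$-cocycles on the Cayley complex. The number $\betti(G)$ is the dimension of $Z_W$ modulo the closure of the coboundaries of functions in $\ell^2(G)$, and it does not depend on $W$ \cite{CG86,L02}. Since $G$ is infinite, the coboundary map is injective on $\ell^2(G)$, so that closure has dimension $1$. Thus
\begin{equation}\label{eq:betti}
\dim_G Z_W=1+\betti(G).
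\end{equation}

\medskip
\noindent\emph{Sofic approximations.}
A \emph{sofic approximation} $\Sigma$ is a sequence of maps $\sigma_n:G\to\Sym(D_n)$, with $D_n$ finite and $\sigma_n(1)=\mathrm{id}$, having the following property. Write $gv$ for $\sigma_n(g)(v)$ and $d_n$ for $|D_n|$. For fixed $g,h\in G$, all but $o(d_n)$ points $v\in D_n$ satisfy $g(hv)=(gh)v$ and, if $g\ne h$, also $gv\ne hv$. As $G$ is infinite, $d_n\to\infty$.

\section{Definitions of topological and measured sofic entropy}\label{sec:def}

\begin{conv}
In \S\S\ref{sec:def}--\ref{sec:upper} we fix a sofic approximation $\Sigma$ to $G$. The letters $S$, $T$ and $F$ denote finite subsets of $G$ containing $1$.
\end{conv}

A map $\phi:D_n\to X$, $v\mapsto\phi_v$, is \emph{$F$-equivariant at $v$} if $\phi_{hv}$ and $h\cdot\phi_v$ agree on $F$ for each $h\in F$. Explicitly,
\begin{equation}\label{eq:cocycle}
\phi_{hv}(g)=\phi_v(gh)-\phi_v(h)\qquad\text{for all } g,h\in F.
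\end{equation}
Let $\M(F,\epsilon,n)$ be the set of maps that are $F$-equivariant at all but at most $\epsilon d_n$ points. Let $\M_\lambda(F,\epsilon,n)$ consist of those $\phi\in\M(F,\epsilon,n)$ such that
\begin{equation}\label{eq:equi}
\Bigl|\frac{|\{v:\phi_v\in C\}|}{d_n}-\lambda(C)\Bigr|\le\epsilon
\end{equation}
for every set $C\subseteq X$ depending only on the coordinates in $F$. The \emph{$S$-labelling} of $\phi$ is the array $(\phi_v(s))_{v\in D_n,\,s\in S}$. We write $N_S(\M)$ for the number of $S$-labellings that occur in a set $\M$ of maps. Then
\begin{align}
\htop(G\acts X)&=\sup_S\ \inf_{F,\ \epsilon>0}\ \limsup_{n\to\infty}\frac1{d_n}\log N_S\bigl(\M(F,\epsilon,n)\bigr),\label{eq:top}\\
\hmeas(G\acts X,\lambda)&=\sup_S\ \inf_{F,\ \epsilon>0}\ \limsup_{n\to\infty}\frac1{d_n}\log N_S\bigl(\M_\lambda(F,\epsilon,n)\bigr).\label{eq:meas}
\end{align}

These are the definitions of Kerr and Li \cite[\S\S2--3]{KL13} in our coordinates; see \cite{K13} for the equivalent form of measured entropy used in \cite{GS19}. To check the translation, enumerate $G=\{g_1,g_2,\dots\}$ and give $X$ the metric $\rho(x,y)=2^{-i}$, where $i$ is least with $x(g_i)\ne y(g_i)$. Kerr and Li count maps that are separated in the uniform metric, and $2^{-m}$-separation means having different $\{g_1,\dots,g_m\}$-labellings. They require the mean of $\rho(\phi_{hv},h\cdot\phi_v)^2$ over $v$ to be below $\delta^2$ for each $h\in F$. When $F=\{g_1,\dots,g_m\}$, this forces $\phi\in\M(F,m4^m\delta^2,n)$. Conversely, the mean is at most $4^{-m}+\epsilon$ for $\phi\in\M(F,\epsilon,n)$. In the measured case they also require the distribution of $\phi_v$ to lie in a given weak$^*$ neighbourhood of $\lambda$, and the conditions \eqref{eq:equi} describe a base of such neighbourhoods.

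\section{Measured entropy and random coboundaries}\label{sec:equal}

The \emph{coboundary} of $f\in K^{D_n}$ is the map $\partial f:D_n\to X$ given by $(\partial f)_v(g)=f(gv)-f(v)$.

\begin{lem}[Random coboundaries]\label{lem:random}
Fix $F$ and $\epsilon>0$. For all large $n$ and every $\phi\in\M(F,\epsilon/2,n)$, at least half of the functions $f\in K^{D_n}$ satisfy $\phi+\partial f\in\M_\lambda(F,\epsilon,n)$.
\end{lem}

\begin{proof}
Call $v$ \emph{regular} if the points $gv$, $g\in F$, are distinct and $g(hv)=(gh)v$ for all $g,h\in F$. For large $n$, at most $\epsilon d_n/2$ points are not regular. Equation \eqref{eq:cocycle} is linear and $\partial f$ satisfies it at regular points. Hence $\phi+\partial f\in\M(F,\epsilon,n)$ for every $f$.

Now choose $f$ uniformly at random. Let $C\subseteq X$ depend only on the coordinates in $F$, let $I_v$ be the indicator of the event $\phi_v+(\partial f)_v\in C$, and put $I=d_n^{-1}\sum_vI_v$. If $v$ is regular, the values $\phi_v(g)+f(gv)-f(v)$, $g\in F\setminus\{1\}$, are independent and uniform, so $I_v$ has mean $\lambda(C)$. Thus the mean of $I$ is within $\epsilon/2$ of $\lambda(C)$. The variable $I_v$ depends only on the restriction of $f$ to $Fv$, and $Fv$ meets $Fw$ for at most $|F|^2$ points $w$. So $I$ has variance at most $|F|^2/d_n$. By Chebyshev's inequality, $|I-\lambda(C)|>\epsilon$ with probability at most $4|F|^2/(\epsilon^2d_n)$. This bound does not involve $\phi$ and tends to $0$, and there are only finitely many sets $C$.
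\end{proof}

\begin{prop}\label{prop:equal}
$\hmeas(G\acts X,\lambda)=\htop(G\acts X)$.
\end{prop}

\begin{proof}
Fix $S$, $F$ and $\epsilon$, and let $n$ be large. Pick one map in $\M(F,\epsilon/2,n)$ for each $S$-labelling that occurs there. By Lemma \ref{lem:random} and averaging, there is a single $f$ such that adding $\partial f$ moves at least half of these maps into $\M_\lambda(F,\epsilon,n)$. Their $S$-labellings remain distinct, so
\[
\tfrac12N_S\bigl(\M(F,\epsilon/2,n)\bigr)\le N_S\bigl(\M_\lambda(F,\epsilon,n)\bigr)\le N_S\bigl(\M(F,\epsilon,n)\bigr).
\]
Now compare \eqref{eq:top} with \eqref{eq:meas}.
\end{proof}

\section{Exact cocycles and the first \texorpdfstring{$\ell^2$}{L2}-Betti number}\label{sec:lower}

For the lower bound it is enough to count exact solutions of \eqref{eq:cocycle}. We need one fact about finite matrices.

\begin{lem}[Trace inequality]\label{lem:trace}
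Let $R$ be an integer matrix with $N$ columns, and let $b\ge\max(1,\|R\|^2)$. For every $m\ge1$,
\[
\dim\ker R\ \ge\ \tr\bigl((I-R^*R/b)^m\bigr)-\frac{N\log b}{1+\frac12+\dots+\frac1m}.
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_k\in(0,b]$ be the non-zero eigenvalues of $R^*R$, with multiplicity. The trace above equals $\dim\ker R+\sum_i(1-t_i/b)^m$. Up to sign, $t_1\cdots t_k$ is a coefficient of the characteristic polynomial of an integer matrix, so it is at least $1$. Therefore
\[
\Bigl(\sum_{j=1}^m\frac1j\Bigr)\sum_{i=1}^k(1-t_i/b)^m
\le\sum_{i=1}^k\sum_{j=1}^\infty\frac{(1-t_i/b)^j}{j}
=\sum_{i=1}^k\log\frac b{t_i}\le N\log b.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $G$ is finitely generated, then $\htop(G\acts X)\ge(1+\betti(G))\log q$.
\end{prop}

\begin{proof}
Let $S$ be a finite symmetric generating set containing $1$. In \eqref{eq:top} it suffices to let $F$ range over the balls $S^r$, $r\ge1$. Fix such an $F$ and put $W=S^{2r}$. Define an integer matrix $R_n$, with columns indexed by $D_n\times W$, by
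\begin{equation}\label{eq:matrix}
(R_na)(v,g,h)=a(hv,g)-a(v,gh)+a(v,h)\qquad(v\in D_n,\ g,h\in F).
\end{equation}
Let $k_n=\dim\ker R_n$. The kernel of $R_n$ in $\Z^{D_n\times W}$ has rank $k_n$, and it is a direct summand because the quotient is torsion-free. So $R_na=0$ has at least $q^{k_n}$ solutions $a\in K^{D_n\times W}$.

A solution has $a(v,1)=0$, as one sees by taking $g=h=1$. Setting $\phi_v(g)=a(v,g)$ for $g\in W$, and $\phi_v(g)=0$ otherwise, gives a map $\phi:D_n\to X$ that is $F$-equivariant everywhere. Moreover, the $S$-labelling of $\phi$ determines $a$: the equations give $a$ on $D_n\times F$ by induction on word length, and then on $D_n\times W$. Hence $N_S(\M(F,\epsilon,n))\ge q^{k_n}$ for every $\epsilon$, and it remains to show that $\liminf k_n/d_n\ge1+\betti(G)$.

With $v$ ranging over $G$, formula \eqref{eq:matrix} defines an operator $R:\ell^2(G\times W)\to\ell^2(G\times F\times F)$ that commutes with right translation and vanishes on $Z_W$. Both $\|R\|^2$ and $\|R_n\|^2$ are at most $b=9|F|^2$. Put $P=I-R^*R/b$ and $P_n=I-R_n^*R_n/b$, and fix $m\geq 1$. The operator $P^m$ is positive and is the identity on $Z_W$, so it dominates the projection onto $Z_W$. By \eqref{eq:betti},
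\[
\tr_G(P^m)\ge1+\betti(G).
\]

The blocks of $R_n$ are fixed integer combinations of the permutation matrices of the $\sigma_n(h)$, $h\in F$. So $\tr(P_n^m)/d_n$ is a finite linear combination, independent of $n$, of the proportions of points fixed by certain words in the $\sigma_n(h)^{\pm1}$. The trace $\tr_G(P^m)$ is the same combination, with a word contributing $1$ if it is trivial in $G$ and $0$ if not. Soficity therefore gives $\tr(P_n^m)/d_n\to\tr_G(P^m)$. By Lemma \ref{lem:trace},
\[
\liminf_{n\to\infty}\frac{k_n}{d_n}\ge1+\betti(G)-\frac{|W|\log b}{1+\frac12+\dots+\frac1m}.
\]
Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Topological entropy and cost}\label{sec:upper}

We now use one equidistributed model to copy a graphing of $X$ to $D_n$. The copied edges then control every other model.

\begin{prop}\label{prop:upper}
$\htop(G\acts X)\le\cost(G\acts X)\cdot\log q$.
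\end{prop}

\begin{proof}
We may assume that the cost is finite. Take $c>\cost(G\acts X)$ and a graphing $(A_g)$ with $\sum_g\lambda(A_g)<c$. Fix $S$ and $0<\epsilon<1/4$.

For a finite set $T$, keep only those edges in \eqref{eq:graph} that have $g,h\in T$. Let $B$ be the set of $x\in X$ for which these edges fail to connect $1$ to every element of $S$. As $T$ increases to $G$, the set $B$ decreases to a null set, so we can fix $T$ with
\begin{equation}\label{eq:strict}
\lambda(B)<\epsilon\qquad\text{and}\qquad\sum_{g\in T}\lambda(A_g)<c.
\end{equation}
The set $B$ is a fixed Boolean combination of the finitely many sets $h^{-1}\cdot A_g$ with $g,h\in T$. Hence \eqref{eq:strict} survives if we replace the $A_g$, $g\in T$, by close enough clopen approximations and redefine $B$ accordingly. Do so, and choose $F\supseteq T$ such that $B$ and these $A_g$ depend only on the coordinates in $F$.

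Choose $\delta>0$ with $\lambda(B)+2\delta\le\epsilon$ and $\sum_{g\in T}(\lambda(A_g)+\delta)\le c$. For large $n$, Lemma \ref{lem:random} applied to the zero map provides some $\theta\in\M_\lambda(F,\delta,n)$. The set
\[
E=\{(w,g)\in D_n\times T:\theta_w\in A_g\}
\]
has at most $cd_n$ elements. Call $v$ \emph{good} if $\theta_v\notin B$ and $\theta$ is $F$-equivariant at $v$. All but at most $\epsilon d_n$ points are good. For each good $v$ and each $s\in S$, fix a path from $1$ to $s$ witnessing $\theta_v\notin B$. Each of its edges joins some $h$ to $gh$, where $g,h\in T$ and $h\cdot\theta_v\in A_g$. By equivariance $\theta_{hv}\in A_g$, that is, $(hv,g)\in E$.

Now let $\phi\in\M(F,\epsilon,n)$ be arbitrary. If $v$ is good and $\phi$ is $F$-equivariant at $v$, then summing \eqref{eq:cocycle} along the chosen path gives
\[
\phi_v(s)=\sum\pm\bigl(\phi_v(gh)-\phi_v(h)\bigr)=\sum\pm\,\phi_{hv}(g).
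\]
The signs and the pairs $(hv,g)\in E$ do not depend on $\phi$. So the $S$-labelling of $\phi$ is determined by three pieces of data: the values $\phi_w(g)$ for $(w,g)\in E$; the set of at most $2\epsilon d_n$ points that are not good or at which $\phi$ is not $F$-equivariant; and the $S$-labels at those points. There are at most $e^{\eta(2\epsilon)d_n}$ subsets of $D_n$ of size at most $2\epsilon d_n$. Thus, for all large $n$,
\[
\frac1{d_n}\log N_S\bigl(\M(F,\epsilon,n)\bigr)\le c\log q+\eta(2\epsilon)+2\epsilon|S|\log q.
\]
Since $\epsilon$ was arbitrary, the infimum in \eqref{eq:top} is at most $c\log q$ for each $S$. Finally, let $c$ decrease to $\cost(G\acts X)$.
\end{proof}

\begin{thm}[Gaboriau--Seward]\label{thm:main}
Let $\Sigma$ be a sofic approximation to a countably infinite group $G$, and let $K$ be a non-trivial finite abelian group. Then
\[
\hmeas(G\acts K^G/K,\mathrm{Haar})=\htop(G\acts K^G/K)\le \csup(G)\cdot\log|K|.
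\]
If $G$ is finitely generated, the two entropies are at least $(1+\betti(G))\cdot\log|K|$.
\end{thm}

\begin{proof}
The action on $X$ is essentially free, so $\cost(G\acts X)\le\csup(G)$. Apply Propositions \ref{prop:equal}, \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\section{Rokhlin entropy and cost}\label{sec:rok}

Here $G$ need not be sofic. The action on $(X,\lambda)$ is ergodic, being a factor of a Bernoulli shift. Its \emph{Rokhlin entropy} \cite{S19} is the infimum of the Shannon entropies $\mathrm H(\alpha)$ of the countable-valued Borel functions $\alpha$ that are \emph{generating}, meaning that $x\mapsto(\alpha(g\cdot x))_{g\in G}$ is injective on an invariant conull set.

We follow the plan of \cite{GS19}, which is to record the increments of $x$ along a graphing of a small free factor. The next lemma replaces the appeal to \cite{ST16}. In place of the subadditivity theorem of \cite{S19}, we store the increments on a small set, a device familiar from proofs of generator theorems.

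\begin{lem}\label{lem:marker}
There are sets $A\subseteq X$ of arbitrarily small positive measure for which the factor of $(X,\lambda)$ defined by $\pi(x)=(1_A(g\cdot x))_{g\in G}$ is essentially free.
\end{lem}

\begin{proof}
Take a finite set $V\subseteq G$ with $|V|\ge2$ and an element $w\notin VV^{-1}V$, and put $W=V\cup\{w\}$. Then $Wk\ne W$ for all $k\ne1$. Otherwise $Vk$ would meet $V$ and $wk$ would lie in $V$, giving $w\in VV^{-1}V$. Let $A$ be the set of $x$ that are constant on $W$. Its measure $q^{-|V|}$ is as small as we like, and $g\cdot x\in A$ exactly when $x$ is constant on $Wg$.

Fix $h\ne1$. For each $g$, the sets $Wg$ and $Wgh$ are distinct and have the same size. So with probability at least $q^{-2|W|}$, the function $x$ is constant on $Wg$ but not on $Wgh$. Choose infinitely many $g$ for which the sets $Wg\cup Wgh$ are pairwise disjoint. The corresponding events are independent, so almost surely one of them occurs, and then $\pi(h\cdot x)\ne\pi(x)$.
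\end{proof}

\begin{thm}[Gaboriau--Seward]\label{thm:rok}
For every countably infinite group $G$ and non-trivial finite abelian group $K$,
\[
\hrok(G\acts K^G/K,\mathrm{Haar})\le\csup(G)\cdot\log|K|.
\]
\end{thm}

\begin{proof}
Suppose that $\csup(G)<c<\infty$. Take $A$ and $\pi$ from Lemma \ref{lem:marker}, and put $p=\lambda(A)$ and $N=\lceil c/p\rceil$. Pulling back a graphing of the free factor gives a graphing $(A_g)$ of $X$ by $\pi$-measurable sets with $\sum_g\lambda(A_g)<c$. Call $(x,g)$ an \emph{edge} if $x\in A_g$, and call $(y,i)$ a \emph{slot} if $y\in A$ and $1\le i\le N$. For the product of $\lambda$ with counting measure, the edges have measure less than $c$ and the slots have measure $Np\ge c$.

Match edges to slots greedily. Enumerate the triples $(g,t,i)\in G\times G\times\{1,\dots,N\}$. At stage $(g,t,i)$, match $(x,g)$ to $(t\cdot x,i)$ whenever the former is an unmatched edge and the latter is an unmatched slot. Each stage is injective and preserves measure, and by induction its domain is $\pi$-measurable. Comparing measures, we find an index $i$ and a set $U\subseteq A$ of positive measure such that no slot in $U\times\{i\}$ is ever matched. By ergodicity, almost every $x$ has $t\cdot x\in U$ for some $t$. Any edge $(x,g)$ at such a point must have been matched before stage $(g,t,i)$. So almost every edge is matched.

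Define $\alpha:X\to K^N\cup\{*\}$ as follows. Off $A$, put $\alpha=*$. For $y\in A$, the $i$th entry of $\alpha(y)$ is $x(g)$ if the slot $(y,i)$ is matched to the edge $(x,g)$, and is $0$ if the slot is unmatched. On an invariant conull set, the values $\alpha(k\cdot x)$, $k\in G$, determine $\pi(x)$. They therefore determine the graph \eqref{eq:graph} and the position of the slot matched to each edge $(h\cdot x,g)$. From that slot we read $(h\cdot x)(g)=x(gh)-x(h)$. As the graph is connected and $x(1)=0$, we recover $x$. Thus $\alpha$ is generating, and
\[
\mathrm H(\alpha)\le\eta(p)+pN\log q\le\eta(p)+(c+p)\log q.
\]
Let $p\to0$ and then let $c$ decrease to $\csup(G)$.
\end{proof}

\section{Discussion}

Finite generation enters only in \S\ref{sec:lower}, where it gives \eqref{eq:betti} and lets one set $S$ distinguish the exact solutions for every $F$. No presentation of $G$ has to be chosen, since \eqref{eq:cocycle} uses only a finite part of the multiplication table.

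The graphing in Proposition \ref{prop:upper} can be copied to $D_n$ because Lemma \ref{lem:random} supplies a model of the action that carries it. The argument supplies no such model for an arbitrary free action, so it does not allow $\csup(G)$ to be replaced by the infimum of the costs, a possibility raised in \cite{GS19}. A recent preprint \cite{O26} announces a finitely generated group for which the infimum and the supremum differ. We do not know whether the entropy bound holds with the infimum.

\end{document}
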